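\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\displaystyle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Robin parameters of given total mass]{Minimizing the first Robin eigenvalue of convex sets when the boundary parameter has given total mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas and Laugesen conjectured that, for every real $\alpha$, the disk minimizes the first Robin eigenvalue with parameter $\alpha/P(\Omega)$ among convex planar sets of given area. We show that the conjecture is false for all nonzero $\alpha<2\pi (j'_{1,1})^2\approx 6.78\,\pi$ and true for all sufficiently large $\alpha$. We also compute the infimum for $\alpha\le 6\pi$ and prove a corrected inequality for every $\alpha>0$. The same change of behavior occurs in all higher dimensions.
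\end{abstract}

\maketitle

{\bf Keywords:} Robin Laplacian, Faber--Krahn inequality, convex sets, perimeter scaling

{\bf MSC 2020: 35P15 (49Q10, 52A40)}

\section{\bf Introduction}
Among sets of given volume, balls have the lowest first eigenvalue of the Laplacian. For Dirichlet conditions this is the Faber--Krahn inequality. For Robin conditions with a fixed positive parameter it is due to Bossel \cite{Bo} in the plane and to Daners \cite{Da} in any dimension. Extensions, a quantitative version and related bounds can be found in \cite{BD}, \cite{BFNT}, \cite{BMS}.

\smallskip

Here we fix the integral of the parameter over the boundary, rather than its value. Let
\begin{equation}\label{ray}
\lambda_1(\sigma,\Omega)=\min_{u\in H^1(\Omega)\setminus\{0\}}
\frac{\ds\int_\Omega|\nabla u|^2dx+\int_{\de\Omega}\sigma\, u^2\,d\mathcal H^{n-1}}{\ds\int_\Omega u^2dx},
\end{equation}
and denote the perimeter by $P$. Freitas and Laugesen \cite[Conjecture 1]{FL} conjectured that, for every $\alpha\in\R$, the scale invariant quantity
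\begin{equation}\label{conj}
|\Omega|\ \lambda_1\big(\alpha/P(\Omega),\Omega\big)
\end{equation}
is minimal for the disk among bounded convex domains of $\R^2$. This is also Conjecture D in Laugesen's list \cite{Lau}, another item of which was recently decided in \cite{DS}. For $\alpha>0$ it would strengthen Bossel's inequality, since every competitor receives a smaller parameter than the disk. It is supported by the limit cases $\alpha\to\pm\infty$ for a fixed smooth domain, and by Laugesen's theorem that the square is optimal among rectangles for each $\alpha$. An example of Bucur shows that convexity cannot be dropped, see \cite{Lau}. As far as we know, the conjecture had not been decided for any finite $\alpha\ne0$.

It turns out that the answer depends on $\alpha$. Put $\alpha_*=2\pi(j'_{1,1})^2\approx6.78\,\pi$, where $j'_{1,1}$ is the first positive zero of $J_1'$. The conjecture fails for every nonzero $\alpha<\alpha_*$, see Proposition \ref{prop-up}. More precisely, the infimum of \eqref{conj} is $-\infty$ if $\alpha<0$. If $0<\alpha\le6\pi$, it equals $\alpha/2$ and is not attained, see Theorem \ref{thm-6pi}.

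On the other hand, there is an absolute constant $\alpha_1$ such that for $\alpha\ge\alpha_1$ the conjecture is true, and the disk is the only minimizer. This is Theorem \ref{thm-large}, which holds in every dimension. It does not follow from the stability estimate of \cite{BFNT}: the decrease of the parameter is proportional to the isoperimetric deficit, which can be much larger than the squared asymmetry. Finally, for every $\alpha>0$ the conjectured inequality holds if $\alpha$ is increased on $\Omega$ by $2\pi(1-4\pi|\Omega|/P(\Omega)^2)$, see Proposition \ref{prop-shift}. Our $\alpha_1$ is not explicit, and we do not decide whether one can take $\alpha_1=\alpha_*$.

The method is related to the work of Della Pietra, Gavitone and Kova\v r\'ik \cite{DGK}, who optimize \eqref{ray} on a fixed domain over all functions $\sigma\ge0$ of given integral. They prescribe the eigenvalue, solve an auxiliary problem at that value, and obtain the best coefficient as the flux of the solution. We use a similar procedure along the rays issuing from the barycenter of $\Omega$. It turns the unknown shape into an unknown Robin coefficient on a fixed ball, where essentially only one integral of the coefficient matters. Our other lower bounds rest on the level set method of \cite{Bo,Da,BD}.

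Section \ref{sec-prelim} contains the notation and some tools. Small and negative masses are treated in Section \ref{sec-small}, and large masses in Section \ref{sec-large}. In Section \ref{sec-est} we give bounds valid for every positive mass.

\section{\bf Notation and preliminaries}\label{sec-prelim}
Let $n\ge2$, let $B_r\subset\R^n$ be the ball of radius $r$ centered at the origin, and let $B=B_1$. We denote by $\K$ the class of bounded open convex sets with $|\Omega|=|B|$. For $\Omega\in\K$ and $\beta\in\R$ we set
\[
\ell=\frac{P(\Omega)}{P(B)},\qquad \mu(\beta,\Omega)=\lambda_1(\beta/\ell,\Omega),\qquad M(\beta)=\inf_{\Omega\in\K}\mu(\beta,\Omega).
\]
Thus $\ell\ge1$, with equality only for balls, and the parameter has total mass $\beta P(B)$. If $n=2$ and $\alpha=2\pi\beta$, then \eqref{conj} equals $\pi\mu(\beta,\Omega)$.

\subsection{The ball}
Let $\nu=n/2-1$, let $j_{\nu,i}$ be the positive zeros of $J_\nu$, and let $\Lambda=j_{\nu,1}^2$ be the first Dirichlet eigenvalue of $B$. We shall use the classical formulas \cite[Ch.~XV]{W}
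\begin{equation}\label{bessel}
\frac{tJ_{\kappa+1}(t)}{J_\kappa(t)}=\sum_i\frac{2t^2}{j_{\kappa,i}^2-t^2},\qquad
\sum_i j_{\kappa,i}^{-2}=\frac1{4(\kappa+1)},\qquad \sum_i j_{0,i}^{-4}=\frac1{32},
\end{equation}
where $\kappa\ge0$. For $0<\xi<\Lambda$ let
\[
F(\xi)=\sqrt\xi\,J_{\nu+1}(\sqrt\xi)/J_\nu(\sqrt\xi).
\]
Up to the factor $P(B)$, this is the function $F$ of \cite{DGK} for the Laplacian on $B$. For $\beta>0$ we have
\[
\mu(\beta,B)=\xi(\beta):=F^{-1}(\beta).
\]
By \eqref{bessel}, $F(\xi)/\xi$ increases strictly from $1/n$ to $+\infty$. Hence there is a unique $\beta_*>0$ with $\xi(\beta_*)=\beta_*$, and $\xi(\beta)>\beta$ for $0<\beta<\beta_*$. If $n=2$, the identity $tJ_1'=tJ_0-J_1$ gives $\beta_*=(j'_{1,1})^2\approx3.39$.

Since $r^{-\nu}J_\nu(\sqrt\xi r)$ solves $-\Delta u=\xi u$, the function $b_0(s)=e^{(n-2)s}F(\xi e^{2s})$, $s\le0$, solves
\begin{equation}\label{ric}
b'=\xi e^{ns}+e^{(2-n)s}b^2 .
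\end{equation}

\subsection{Level sets}
We call $p:\,]0,1]\to\,]0,\infty[$ a \emph{profile} of $\Omega$ if
\[
P(U)\ge P(\Omega)\,p\big(|U|/|\Omega|\big)\qquad\text{for all }U\subseteq\Omega\text{ with }|U|>0,
\]
where $P(U)$ is the perimeter in $\R^n$. The next lemma is a form of the Bossel--Daners argument.

\begin{lemma}\label{lem-level}
Let $p$ be a profile of $\Omega\in\K$, and let $\beta>0$, $\xi\in\R$. Suppose that a Borel function $\psi:\,]0,1]\to[0,\beta]$ satisfies
\begin{equation}\label{level}
n\,p(a)\,\psi(a)\ge\int_0^a\big(\xi+\ell^{-2}\psi^2\big)\qquad\forall\,a\in\,]0,1].
\end{equation}
Then $\mu(\beta,\Omega)\ge\xi$. The inequality is strict if \eqref{level} is strict on some interval $]a_0,1]$.
\end{lemma}

\begin{proof}
Let $u>0$ be the first eigenfunction, $U_t=\{u>t\}$ and $a(t)=|U_t|/|\Omega|$. Since $\Delta u<0$, the sets $\{u=t\}$ are negligible, so $a(u)$ is uniformly distributed on $[0,1]$. Put $\varphi=\psi(a(u))/\ell$. Then
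\[
\int_\Omega(\xi+\varphi^2)u^2dx=|B|\int_0^{\sup u}2t\int_0^{a(t)}\big(\xi+\ell^{-2}\psi^2\big)\,dt .
\]
For almost every $t>0$ we have $P(U_t)=P(U_t;\Omega)+\mathcal H^{n-1}(\{x\in\de\Omega: u(x)>t\})$. As $\psi\le\beta$, the coarea formula gives
\[
\int_\Omega2\varphi u|\nabla u|\,dx+\frac\beta\ell\int_{\de\Omega}u^2d\mathcal H^{n-1}
\ge\int_0^{\sup u}2t\,\frac{\psi(a(t))}{\ell}P(U_t)\,dt\ge n|B|\int_0^{\sup u}2t\,(p\psi)(a(t))\,dt .
\]
The claims now follow from $|\nabla u|^2\ge2\varphi u|\nabla u|-\varphi^2u^2$, and from $a(t)\to1$ as $t\to0$.
\end{proof}

\subsection{Profiles of convex sets}
For a bounded convex domain $K$ of inradius $r_K$, let $K_t=\{x\in K:\operatorname{dist}(x,\de K)>t\}$. We recall from \cite{Sch} that for $0<t<r_K$
\[
|K|-|K_t|=\int_0^tP(K_s)\,ds,\qquad P(K_t+tB)\le P(K),
\]
and that $|K_t|^{1/n}$ is concave on $[0,r_K]$. Comparison with the tangent at $t=0$ yields
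\begin{equation}\label{inner}
|\Omega_t|\le|B|\,\big((1-\ell t)^+\big)^n\qquad\text{for }\Omega\in\K,\ t>0 .
\end{equation}
For $n=2$ the following bound on the Cheeger constant is due to Ftouhi \cite{Ft}.

\begin{lemma}\label{lem-cheeger}
Let $\Omega\in\K$ and $c_n=\sqrt{n(n-1)/2}$. Then $P(U)\ge(\ell+c_n)|U|$ for all $U\subseteq\Omega$.
\end{lemma}

\begin{proof}
The minimum of $P(U)/|U|$ over the subsets of a convex body is attained by a convex set \cite{AC}, so we may take $U$ convex. Let $\rho=|U|/P(U)$. Then $\rho<r_U$, and we can write $|U_\rho|=|B|R^n$ with $R>0$. Steiner's formula and the inequality $W_2(K)\ge|B|^{2/n}|K|^{1-2/n}$ for the second quermassintegral \cite{Sch} give
\[
P(U)\ge P(U_t)+n(n-1)\,t\,|B|R^{n-2},\qquad 0<t\le\rho .
\]
Integrating over $]0,\rho[$ we get $|U_\rho|\ge c_n^2\rho^2|B|R^{n-2}$, that is $R\ge c_n\rho$. Since $U_\rho\subseteq\Omega_\rho$, \eqref{inner} gives $R\le1-\ell\rho$. Hence $1/\rho\ge\ell+c_n$.
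\end{proof}

\begin{lemma}\label{lem-profile}
Let $n=2$, let $\Omega\in\K$ not be a disk, and put $q=\ell^{-2}\in\,]0,1[$. Then
\begin{equation}\label{profile}
p(a)=\begin{cases}\sqrt{qa}&\text{if }a\le q,\\ 1-\sqrt{(1-q)(1-a)}&\text{if }a\ge q\end{cases}
\end{equation}
is a profile of $\Omega$.
\end{lemma}

\begin{proof}
Let $|U|=\pi a$. For $a\le q$ the claim is the isoperimetric inequality, and for $a=1$ it is trivial. Let $q<a<1$. The least perimeter among subsets of given area of a planar convex body is attained by a convex set \cite{SZ}, so we may take $U$ convex. Put $\rho^2=(1-a)/(\ell^2-1)$. Then $\rho\le1/\ell\le\sqrt a\le P(U)/2\pi$.

From $P(U_s)\le P(U)-2\pi s$ we get
\[
|U|-tP(U)+\pi t^2\le|U_t|\qquad\text{for }0<t\le r_U .
\]
The left-hand side decreases on $[0,P(U)/2\pi]$ and $|U_{r_U}|=0$. So the inequality holds at $t=\rho$ even if $\rho>r_U$. By \eqref{inner},
\[
\rho P(U)\ge\pi\big(a+\rho^2-(1-\ell\rho)^2\big)=2\pi\rho\big(\ell-(\ell^2-1)\rho\big)=\rho\,P(\Omega)\,p(a).\qedhere
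\]
\end{proof}

\section{\bf Minimization of $\mu(\beta,\Omega)$ with respect to $\Omega$: small mass}\label{sec-small}
We first show that a thin set can carry much of the boundary mass away from the region where the eigenfunction concentrates.

\begin{prop}\label{prop-up}
If $\beta<0$, then $M(\beta)=-\infty$. If $\beta>0$, then $M(\beta)\le\beta$. In particular, the ball is not a minimizer for any nonzero $\beta<\beta_*$.
\end{prop}

\begin{proof}
Write $x=(x',x_n)$, let $B'$ be the unit ball of $\R^{n-1}$ and let $w(x')=1-|x'|$. The double cone $C_\eps=\{|x_n|<\eps w(x')\}$ has volume $2\eps|B'|/n$. Choose $R_\eps$ so that $\Omega_\eps=C_\eps/R_\eps\in\K$. Then $R_\eps\to0$ as $\eps\to0$.

For $f\in C_c^\infty(B')\setminus\{0\}$ take $u(x)=f(R_\eps x')$. The mean values of $u^2$ on $\Omega_\eps$ and on $\de\Omega_\eps$ are $n|B'|^{-1}\int f^2w$ and $|B'|^{-1}\int f^2$. Since $P(B)=n|B|$, we obtain
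\[
M(\beta)\le\mu(\beta,\Omega_\eps)\le\frac{R_\eps^2\int_{B'}|\nabla f|^2w\,dx'+\beta\int_{B'}f^2dx'}{\int_{B'}f^2w\,dx'} .
\]
Let $\eps\to0$, and then let the support of $f$ shrink to a point $y\in B'$. This gives $M(\beta)\le\beta/(1-|y|)$. We take $y=0$ if $\beta>0$, and let $|y|\to1$ if $\beta<0$.
\end{proof}

\begin{rem}
For $\alpha$ close to $0$ the square is already a counterexample. Indeed, \eqref{conj} equals $\alpha-\alpha^2/24+O(\alpha^3)$ for the square and $\alpha-\alpha^2/(8\pi)+O(\alpha^3)$ for the disk. The gain of the double cones is much larger, because $\xi(\beta)\sim n\beta$ as $\beta\to0$. The same factor $n$ is the sharp constant in Larson's Hermite--Hadamard inequality \cite{Lar}.
\end{rem}

\subsection{The infimum in any dimension}
\begin{theo}\label{thm-small}
If $0<\beta<c_n$, then $M(\beta)=\beta$ and the infimum is not attained.
\end{theo}

\begin{proof}
By Lemma \ref{lem-cheeger}, $p(a)=(1+c_n/\ell)a/n$ is a profile. Lemma \ref{lem-level} with a constant $\psi$ gives, for any $\beta>0$,
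\begin{equation}\label{const}
\mu(\beta,\Omega)\ge\psi+\frac\psi\ell\Big(c_n-\frac\psi\ell\Big)\qquad\forall\,\psi\in[0,\beta].
\end{equation}
The choice $\psi=\beta<c_n$ yields $\mu(\beta,\Omega)>\beta$, and we conclude by Proposition \ref{prop-up}.
\end{proof}

\subsection{The infimum in the plane}
The identity $M(\beta)=\beta$ cannot hold beyond $\beta_*\approx3.39$. The following result covers most of the possible range.

\begin{theo}\label{thm-6pi}
Let $n=2$ and $0<\beta\le3$. Then $\mu(\beta,\Omega)>\beta=M(\beta)$ for every $\Omega\in\K$.
\end{theo}

\begin{proof}
By \eqref{ray} we have $\mu(\beta,\Omega)\ge\frac\beta3\mu(3,\Omega)$, so it suffices to prove that $\mu(3,\Omega)>3$. This holds for the disk, since $3<\beta_*$.

Otherwise we use the profile \eqref{profile} and take $x=p(a)\in\,]0,1]$ as the variable. Then $da=2\tau\,dx$, where $\tau=x/q$ for $x\le q$ and $\tau=(1-x)/(1-q)$ for $x\ge q$. By Lemma \ref{lem-level} with $\psi=3f$, it is enough to find $f$ with $0\le f\le1$ and
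\begin{equation}\label{goal}
xf(x)\ge\int_0^x\tau\,(1+3qf^2),
\end{equation}
with strict inequality for $x>q$. Put
\[
f_0(q)=\frac{F(3q)}{3q},\qquad x_1=\frac{4q}{1+3q},\qquad W=x_1-q=\frac{3q(1-q)}{1+3q}\le\frac13,\qquad g(q)=\frac32W-\frac76W^2 .
\]

\medskip
{\bf Claim 1.} $f_0(q)+g(q)<1$ on $]0,1]$. By \eqref{bessel}, $f_0$ is increasing and convex, and
\[
f_0(q)\le\frac12+\frac{3q}{16\,(1-3q/j_{0,1}^2)} .
\]
As $j_{0,1}^2>5.78$, we get $f_0(1/2)<0.627$ and $f_0(1)<0.89$. Moreover $W\le1/3$ implies $g\le10/27<0.371$, which settles the case $q\le1/2$.

Next, $W$ is concave in $q$, and $g$ is a concave increasing function of $W\in[0,1/3]$. So $g$ lies below its tangent at $q=2/3$:
\[
g(q)\le\frac{67}{243}-\frac{265}{486}\Big(q-\frac23\Big).
\]
The right-hand side is less than $0.367$ at $q=1/2$ and less than $0.094$ at $q=1$. Its sum with $f_0$ is convex and less than $1$ at both points, hence on $[1/2,1]$.

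\medskip
{\bf Claim 2.} There is a continuous, piecewise smooth $f:[q,1]\to[\frac12,1]$ with $f(q)\ge1-g(q)$ and $(xf)'\ge\tau(1+3qf^2)$. On $[x_1,1]$ we have $\tau(1+3q)\le1$, and we take $f=1$. On $[q,x_1]$ write $x=x_1-Ws$, $0\le s\le1$. Then
\[
\tau(1+3q)=1+3qs,\qquad \frac{q\tau}x=\frac{1+3qs}{4-3s+3qs}\ge\frac1{4-3s}.
\]
We set $f=1-D(s)/x$, where
\[
D(s)=3qW\int_0^st\,\Big(\frac{4-3s}{4-3t}\Big)^{3W/2}dt .
\]
Since $0\le D\le\frac32qW\le x/2$, we have $\frac12\le f\le1$ and $1-f^2\ge 3D/(2x)$. Therefore
\[
(xf)'=1+\frac{D'(s)}W=1+3qs-\frac{9D}{2(4-3s)}\ge1+3qs-3q\tau(1-f^2)=\tau(1+3qf^2).
\]
Finally, we use $y^{3W}\le1-3W+3Wy$ with $y=(4-3t)^{-1/2}$, and $\int_0^1t(4-3t)^{-1/2}dt=10/27$. This gives
\[
1-f(q)=\frac{D(1)}q\le3W\Big(\frac{1-3W}2+\frac{10W}9\Big)=g(q),
\]
which proves Claim 2.

\medskip
We use this function on $]q,1]$, and define $f$ on $]0,q]$ by $xf(x)=F(3x^2/q)/3$. There $f\le f_0(q)<1$, and \eqref{goal} is an equality because $2\xi F'=\xi+F^2$ by \eqref{ric}. By the two claims, $xf$ has a positive jump at $x=q$ and grows afterwards at least as fast as the right-hand side of \eqref{goal}. So \eqref{goal} is strict for $x>q$.
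\end{proof}

\section{\bf Minimization of $\mu(\beta,\Omega)$ with respect to $\Omega$: large mass}\label{sec-large}
In this section $\av{\cdot}$ is the mean value on the sphere $S=\de B$ and $\|v\|^2=\av{v^2}$. We denote by $\Pi$ the orthogonal projection onto the spherical harmonics of degree one.

We begin with a variable Robin coefficient on a ball. In \cite{DGK}, constant traces give an upper bound that involves only the integral of the coefficient. The next result is the dual statement, based on constant fluxes. It refines the inequality $\av{v^2/T}\ge\av v^2/\av T$, which is familiar from optimal insulation \cite{BBN}.

\begin{prop}\label{prop-ball}
Let $0<\xi<\Lambda$ and $r=e^{s_0}\le1$. Let $b\in L^\infty(S)$, and suppose that $b\ge n$ and $b_0(s_0)\ge n$. Put
\[
T=\frac1{b-n+2},\qquad T_0=\frac1{b_0(s_0)-n+2}.
\]
Then for every $u\in H^1(B_r)$, with trace $v(\theta)=u(r\theta)$,
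\begin{equation}\label{ball}
\frac1{P(B)}\int_{B_r}\big(|\nabla u|^2-\xi u^2\big)dx+\av{bv^2}\ \ge\ \frac{\av v^2}{T_0^2}\Big(T_0-\av T-2\|\Pi T\|^2\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $t=r\sqrt\xi<j_{\nu,1}$, and let $v_i$ be the component of $v$ of degree $i$. Expanding $u$ in spherical harmonics, we see that the first term in \eqref{ball} is at least $r^{n-2}\sum_id_i(t)\|v_i\|^2$, where
\[
d_i(t)=\min_{f(1)=1}\int_0^1\Big(f'^2+\frac{i(i+n-2)}{\rho^2}f^2-t^2f^2\Big)\rho^{n-1}d\rho=\frac{tJ_{\nu+i-1}(t)}{J_{\nu+i}(t)}-(n-2+i).
\]
We have $r^{n-2}d_0=-b_0(s_0)$ and $d_1\ge1-n$. Since $d_i(t)$ increases with $i$ and decreases with $t$, for $i\ge2$ we have
\[
d_i(t)\ge d_2(j_{\nu,1})=\frac\Lambda n-n>2-n .
\]
Here we used $J_\nu+J_{\nu+2}=nJ_{\nu+1}/t$, and the bound $\Lambda>2n$ given by \eqref{bessel}. As $r\le1$, the left-hand side of \eqref{ball} is thus at least
\[
\av{v^2/T}-\av v^2/T_0-\|\Pi v\|^2 .
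\]
Write $v=cT+w$ with $c=\av v/T_0$. The last expression becomes
\[
c^2\big(T_0-\av T\big)+\av{w^2/T}-\|c\,\Pi T+\Pi w\|^2 .
\]
Since $1/T\ge2$ and $\|c\,\Pi T+\Pi w\|^2\le2c^2\|\Pi T\|^2+2\|w\|^2$, \eqref{ball} follows.
\end{proof}

We now place the barycenter of $\Omega\in\K$ at the origin, and write
\[
\Omega=\{r\theta:\ \theta\in S,\ 0\le r<e^{h(\theta)}\}.
\]
In the next statement it is essential that the neighborhood of the ball does not depend on $\beta$.

\begin{prop}\label{prop-local}
There is $\eta=\eta(n)>0$ such that $\mu(\beta,\Omega)>\xi(\beta)$ whenever $0<\max|h|\le\eta$ and $\beta\ge1/\eta$.
\end{prop}

\begin{proof}
Let $\xi=\xi(\beta)$. Below, $\eta$ is small, and $C$ and the constants in $O(\cdot)$ depend only on $n$. The surface element of $\de\Omega$ is $A\,d\theta$, where
\[
A=e^{(n-1)h}\sqrt{1+|\nabla h|^2},\qquad \av A=\ell .
\]
Put $\zeta=\ell/(\beta A)$ and $\zeta_0=1/\beta$, so that the boundary term in \eqref{ray} is $\int_Su(e^h\theta)^2\zeta^{-1}d\theta$.

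\medskip
{\bf Claim 1.} We have $0<\zeta\le2\eta$ and
\begin{equation}\label{cl1}
\av h=\Big(-\frac n2+O(\eta)\Big)\|h\|^2,\qquad\|\Pi h\|\le C\eta\|h\|,
\end{equation}
\begin{equation}\label{cl2}
\|\zeta-\zeta_0\|\le C\eta\|h\|,\qquad|\av{\zeta-\zeta_0}|\le C\eta\|h\|^2 .
\end{equation}
The conditions on the volume and the barycenter read $\av{e^{nh}}=1$ and $\Pi e^{(n+1)h}=0$. Taylor's formula turns them into \eqref{cl1}.

Next, $|A-1|\le C(|h|+|\nabla h|^2)$. By Lemma \ref{lem-convex} below, $g=A/\ell-1$ satisfies $|g|\le C\eta$ and $\|g\|\le C\|h\|$. Since $\av g=0$ and
\[
\zeta-\zeta_0=\frac1\beta\Big(-g+\frac{g^2}{1+g}\Big),
\]
we get \eqref{cl2} and the bound on $\zeta$.

\medskip
We now solve an auxiliary problem on each ray; one-dimensional reductions of this kind go back to Hersch \cite{He}. Let $s_0=-2\eta$ and $r=e^{s_0}$. Denote by $Z(s;y,z)$ the solution of
\begin{equation}\label{Z}
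\de_sZ=-e^{(2-n)s}-\xi e^{ns}Z^2,\qquad Z(y;y,z)=z .
\end{equation}
It is smooth near $(s,y,z)=0$, uniformly for $\xi\in[0,\Lambda]$. For $s_0\le s\le h(\theta)$ we have $\zeta\le Z(s;h,\zeta)\le C\eta$. Hence
\[
b(s,\theta)=1/Z(s;h(\theta),\zeta(\theta))
\]
is bounded, is at least $n$, and solves \eqref{ric}. By uniqueness we also have $b_0(s_0)=1/Z(s_0;0,\zeta_0)\ge n$.

\medskip
{\bf Claim 2.} For $u\in H^1(\Omega)$ and $v(\theta)=u(r\theta)$,
\[
\int_{\Omega\setminus B_r}\big(|\nabla u|^2-\xi u^2\big)dx+\frac\beta\ell\int_{\de\Omega}u^2d\mathcal H^{n-1}\ge\int_Sb(s_0,\theta)\,v^2\,d\theta .
\]
We may assume $u\in C^1(\overline\Omega)$. For fixed $\theta$ and $f(s)=u(e^s\theta)$, equation \eqref{ric} gives
\[
\int_{s_0}^he^{(n-2)s}\big(f'+e^{(2-n)s}bf\big)^2ds
=\int_{s_0}^h\big(e^{(n-2)s}f'^2-\xi e^{ns}f^2\big)ds+\frac{f(h)^2}\zeta-b(s_0,\theta)f(s_0)^2 .
\]
The left-hand side is nonnegative and $|f'|\le e^s|\nabla u|$. Integration over $S$ proves the claim.

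\medskip
{\bf Claim 3.} Let $T,T_0$ be as in Proposition \ref{prop-ball} for the coefficient $b(s_0,\cdot)$. Then
\[
T_0-\av T-2\|\Pi T\|^2=(1+O(\eta))\,\|h\|^2 .
\]
We have $T=G(s_0,h,\zeta)$ and $T_0=G(s_0,0,\zeta_0)$, where $G=Z/(1-(n-2)Z)$. By \eqref{Z}, the second order Taylor polynomial of $G(s,y,z)$ at the origin is
\[
(y-s+z)-\frac{n-2}2(y^2-s^2)+(n-2)(y-s+z)^2 .
\]
In particular $G_y=G_z=1$ and $G_{yy}=n-2$ at the origin. Expanding at $(s_0,0,\zeta_0)$, we find constants $a_1,a_2=1+O(\eta)$, independent of $\theta$, such that
\[
T-T_0=a_1h+a_2(\zeta-\zeta_0)+\frac{n-2}2h^2+O\big(\eta h^2+|h||\zeta-\zeta_0|+|\zeta-\zeta_0|^2\big).
\]
By Claim 1,
\[
\av T-T_0=\Big(-\frac n2+\frac{n-2}2+O(\eta)\Big)\|h\|^2,\qquad
\|\Pi T\|\le\|\Pi h\|+\|T-T_0-h\|\le C\eta\|h\|,
\]
and Claim 3 follows.

\medskip
Finally, let $u>0$ be the first eigenfunction on $\Omega$, so that $\av v>0$. For small $\eta$, Claims 2 and 3 and Proposition \ref{prop-ball} give
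\[
\big(\mu(\beta,\Omega)-\xi\big)\int_\Omega u^2dx\ge P(B)\,\frac{\av v^2}{2T_0^2}\,\|h\|^2>0.\qedhere
\]
\end{proof}

\begin{theo}\label{thm-large}
For every $n\ge2$ there is $\beta_1=\beta_1(n)$ such that
\[
\mu(\beta,\Omega)\ge\mu(\beta,B)\qquad\forall\,\beta\ge\beta_1,\quad\forall\,\Omega\in\K,
\]
with equality only if $\Omega$ is a ball.
\end{theo}

\begin{proof}
Suppose not. Then there are $\beta_k\to\infty$ and sets $\Omega_k\in\K\setminus\{B\}$, with barycenter at the origin, such that
\[
\mu(\beta_k,\Omega_k)\le\xi(\beta_k)<\Lambda .
\]
Taking $\psi=\Lambda+1$ in \eqref{const}, we see that $\ell_k=P(\Omega_k)/P(B)\le\Lambda+1$ for large $k$. Hence $\sigma_k=\beta_k/\ell_k\to\infty$. Convex sets of fixed volume and bounded perimeter have bounded diameter. By Blaschke's theorem we may therefore assume that $\Omega_k$ converges in the Hausdorff distance to some $K\in\K$ with barycenter at the origin.

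Let $\Lambda_K$ be the first Dirichlet eigenvalue of $K$. Fix $t>1$ and let $\phi>0$ be the first Dirichlet eigenfunction of $tK$. For large $k$ the sets $\Omega_k$ lie in a fixed compact subset of $tK$, so $|\nabla\phi|/\phi\le\sigma_k$ on $\de\Omega_k$. If $N$ is the outer normal and $u\in H^1(\Omega_k)$, then
\[
\int_{\Omega_k}\Big(|\nabla u|^2-\frac{\Lambda_K}{t^2}u^2\Big)dx=\int_{\Omega_k}\Big|\nabla u-u\frac{\nabla\phi}\phi\Big|^2dx+\int_{\de\Omega_k}\frac{\nabla\phi\cdot N}\phi\,u^2\,d\mathcal H^{n-1}.
\]
Thus $t^{-2}\Lambda_K\le\mu(\beta_k,\Omega_k)<\Lambda$. Letting $t\to1$ we get $\Lambda_K\le\Lambda$, and the equality case of the Faber--Krahn inequality gives $K=B$. But then Proposition \ref{prop-local} applies to $\Omega_k$ for large $k$, a contradiction.
\end{proof}

\subsection{An auxiliary result on convex sets close to the ball}
\begin{lemma}\label{lem-convex}
Let $\Omega$ be convex and $|h|\le\eta\le1/10$. Then $|\nabla h|^2\le e^{4\eta}-1$ almost everywhere, and $\av{|\nabla h|^4}\le C(n)\av{h^2}$.
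\end{lemma}

\begin{proof}
The tangent plane at $e^h\theta$ has distance $e^h(1+|\nabla h|^2)^{-1/2}$ from the origin. By convexity this distance is at least $e^{-\eta}$, which gives the first claim.

On each great circle, convexity of the corresponding section of $\Omega$ means that $(e^{-h})''+e^{-h}\ge0$ in the sense of distributions. Hence $h''\le1+h'^2\le2$, and $f=h/2$ satisfies $f''\le1$. If $f$ is smooth, then
\[
\Big(\frac{f'^5}5-2ff'^3+9f^2f'\Big)'=(f'^2-3f)^2f''-2f'^4+18ff'^2\le-f'^4+12ff'^2+9f^2\le-\frac{f'^4}2+81f^2 .
\]
So $\int f'^4\le162\int f^2$ on the circle. By mollification this holds without the smoothness assumption. Averaging over all great circles gives the second claim.
\end{proof}

\section{\bf Estimates on $\mu(\beta,\Omega)$ and $M(\beta)$}\label{sec-est}
We conclude with two corrected forms of the conjecture that hold for every $\beta>0$. Let $\xi=\xi(\beta)$ and $Y(a)=a^{1-2/n}F(\xi a^{2/n})$ for $0<a\le1$. By \eqref{ric} and the monotonicity of $F(\xi)/\xi$,
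\begin{equation}\label{Y}
nY(a)=\int_0^a\big(\xi+t^{2/n-2}Y(t)^2\big)dt,\qquad Y(a)\le\beta a .
\end{equation}
So, for any profile $p$ and any $\beta'>0$, Lemma \ref{lem-level} with $\psi=Y/p$ gives
\begin{equation}\label{crit}
\ell\,p(a)\ge a^{1-1/n}\ \text{ and }\ Y(a)\le\beta'p(a)\ \text{ for all }a\quad\Longrightarrow\quad\mu(\beta',\Omega)\ge\xi(\beta).
\end{equation}

\subsection{A lower bound in any dimension}
\begin{prop}\label{prop-gamma}
Let $\Omega\in\K$ and $\ds\gamma=\frac{|\Omega|}{P(\Omega)}\inf_{U\subseteq\Omega}\frac{P(U)}{|U|}$. Then $1/n<\gamma\le1$, and
\[
\mu(\beta/\gamma,\Omega)\ge\mu(\beta,B)\qquad\forall\,\beta>0 .
\]
In particular, the conjectured inequality holds for all $\beta>0$ if $\Omega$ is its own Cheeger set.
\end{prop}

\begin{proof}
The bounds on $\gamma$ follow from Lemma \ref{lem-cheeger} and from the choice $U=\Omega$. Now apply \eqref{crit} with $p(a)=\max\{\gamma a,\ a^{1-1/n}/\ell\}$.
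\end{proof}

\subsection{A lower bound in the plane}
\begin{prop}\label{prop-shift}
Let $n=2$, $\Omega\in\K$ and $\delta=1-4\pi|\Omega|/P(\Omega)^2$. Then
\[
\mu(\beta+\delta,\Omega)\ge\mu(\beta,B)\qquad\forall\,\beta>0 .
\]
\end{prop}

\begin{proof}
We may assume $\delta=1-q>0$. The profile \eqref{profile} satisfies $p(a)\ge\sqrt{qa}$ by the Cauchy--Schwarz inequality. By \eqref{crit}, it remains to show that $Y\le(\beta+\delta)p$. For $a\le q$ this follows from $p(a)\ge a$ and \eqref{Y}.

For $a>q$ write $a=1-\delta t^2$ with $0\le t<1$. Then $p(a)=1-\delta t$ and $a\le(1+\delta t)p(a)$. By \eqref{bessel} and the identity $J_0(x)+J_2(x)=2J_1(x)/x$,
\[
\frac{\xi}{F(\xi)}=2-\sum_i\frac{2\xi}{j_{1,i}^2-\xi},
\]
and the derivative of this function is at most $-1/4$. Comparing its values at $a\xi$ and $\xi$, we get $a/Y(a)\ge1/\beta+(1-a)/4$. Therefore
\[
\frac{Y(a)}{p(a)}\le\frac{\beta(1+\delta t)}{1+\beta\delta t^2/4}\le\beta+\delta,
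\]
where the last step uses $\beta t\le1+\beta^2t^2/4$.
\end{proof}

\subsection{Two-sided bounds and limits}
Propositions \ref{prop-up}, \ref{prop-gamma} and \ref{prop-shift}, together with the monotonicity of $\xi(\beta)/\beta$, give the following.

\begin{cor}
For all $\beta>0$ we have
\[
\frac{\xi(\beta)}n<\xi(\beta/n)\le M(\beta)\le\min\{\beta,\xi(\beta)\},\qquad\text{and}\qquad\lim_{\beta\to0^+}\frac{M(\beta)}{\xi(\beta)}=\frac1n .
\]
Hence $1/n$ is the largest constant $c$ such that $\mu(\beta,\Omega)\ge c\,\mu(\beta,B)$ for all $\beta>0$ and $\Omega\in\K$. If $n=2$ and $\beta>1$, then also $M(\beta)\ge\xi(\beta-1)$.
\end{cor}

\begin{rem}
For $n=2$ we have proved that $M(\beta)=\min\{\beta,\xi(\beta)\}$ when $0<\beta\le3$ and when $\beta\ge\beta_1$. It is natural to ask whether this identity also holds for $3<\beta<\beta_1$. If so, the disk would be optimal for positive $\alpha$ exactly when $\alpha\ge\alpha_*$. We leave this question open.
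\end{rem}

\end{document}
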